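\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Pw}{\mathcal P}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\cls}{\mathscr H}
\newcommand{\md}{\mathsf d}
\newcommand{\slope}{|\mathrm D\mathcal E|}
\newcommand{\st}{\mathsf t}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
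\DeclareMathOperator*{\Argmin}{Argmin}

\title[Balanced Viscosity solutions with a free crack path]{Balanced Viscosity solutions for brittle fracture with a free crack path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Griffith's model of brittle fracture in antiplane shear, requiring of the cracks only that they be connected and of finite length. We consider the time-incremental minimization scheme with a quadratic viscous correction, and let the time step $\tau$ vanish while the weight $\mu$ of the correction diverges. We prove that, until the crack touches the boundary of the body, the limits obey Griffith's criterion and an exact energy balance. If $\mu\tau\to0$ they are \emph{Balanced Viscosity} solutions. The vanishing-viscosity approach had so far required a prescribed path, or a priori bounds on its regularity.

The abstract theory does not apply, because the energy release rate is not lower semicontinuous. We show, by means of Bieberbach's inequality for univalent functions, that it is lower semicontinuous along the discrete solutions. As a consequence no length is lost in the limit, and the crack grows from finitely many tips, which do not branch.
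\end{abstract}

\maketitle

\section{Introduction}

The quasistatic growth of a crack $K$ in a brittle body $\Omega\subset\R^2$ is a rate-independent process with two ingredients:
\begin{itemize}
\item[-] the elastic energy $\E(t,K)$, which depends on time through the loading;
\item[-] the dissipation $\md(K,K')=\HH(K'\setminus K)$, spent on enlarging $K$ to $K'\supset K$.
\end{itemize}
By Griffith's criterion \cite{Gri20}, a crack is at rest as long as the energy released per unit of new length is below the toughness, here equal to $1$. When the path is one of the unknowns, the release rate that matters is the largest one among all infinitesimal extensions, namely the \emph{metric slope}
\begin{equation}\label{slope}
\slope(t,K):=\limsup_{0<\md(K,K')\to0}\frac{\E(t,K)-\E(t,K')}{\md(K,K')}\,.
\end{equation}

\subsection{Energetic, Visco-Energetic, and Balanced Viscosity crack evolutions}
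Given a time step $\tau$ and $\mu\ge0$, set $t^n=n\tau$ and consider the scheme
\begin{equation}\label{IM}\tag{$\mathrm{IM}_{\mu,\tau}$}
K^n\in\Argmin_{K\supset K^{n-1}}\Big(\E(t^n,K)+\md(K^{n-1},K)+\frac\mu2\,\md^2(K^{n-1},K)\Big).
\end{equation}
For $\mu=0$ this is the scheme of Francfort and Marigo \cite{FM98}. Dal Maso and Toader \cite{DT02} proved that, for connected cracks in antiplane shear, it converges to an \emph{Energetic} solution. Such solutions are globally stable, and may therefore jump while the release rate is still below the toughness. A fixed viscous correction leads to the \emph{Visco-Energetic} solutions of \cite{MS18}, which were constructed for fracture, with a different correction, in \cite{DRST}. Their stability condition is weaker, but still global.

A purely local condition is expected in the regime $\mu\to\infty$, $\mu\tau\to0$. This is the regime of \emph{Balanced Viscosity} (BV) solutions \cite{EM06,MRS12}, which satisfy $\slope\le1$ outside their jumps and follow a curve of steepest descent during each jump. Rossi and Savar\'e \cite{RS17} showed that, in a metric space, Visco-Energetic solutions converge to BV solutions as $\mu\to\infty$. They assume that the slope satisfies a chain-rule inequality and is lower semicontinuous.

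For fracture, this limit has only been taken under geometric restrictions on the cracks, see Section \ref{ss:survey}. The difficulty is discussed in the introduction of \cite{DRST}, where it is attributed to the chain rule. For connected cracks the chain rule does hold (Lemma \ref{l:upper}), but lower semicontinuity fails drastically. If two small circles are drawn around the endpoints of a straight crack, the slope drops to zero, however small the circles are. Discrete cracks could likewise shield their tips by means of oscillations or side branches that disappear in the limit. The limit crack would then stay at rest under a supercritical load.

\subsection{Main results}
We prove that this does not happen. The setting is that of \cite{DT02}: the competitors in \eqref{IM} are all continua of finite length, and the initial crack is any such continuum inside $\Omega$. Our results hold until the crack first touches $\partial\Omega$.

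\textbf{Theorem \ref{th:1}} states that, as $\tau\to0$, $\mu\to\infty$ and $\mu\tau\to\eps\ge0$, the discrete cracks converge along a subsequence, together with their lengths and their slopes. The limit satisfies Griffith's criterion and an energy balance. \textbf{Theorem \ref{th:2}} identifies the limit as a BV solution if $\eps=0$, and as a solution of the viscous Griffith law if $\eps>0$. \textbf{Theorem \ref{th:3}} shows that the limit crack grows from finitely many tips, which move continuously and do not split. This structure is thus a consequence of minimality, and need not be built into the class of competitors.

The proof rests on a comparison with the extension of a crack along a hyperbolic geodesic of its complement. Bieberbach's inequality says that, up to lower order terms, the release rate \emph{increases} along this extension. A minimizer does at least as well. Hence the discrete release rates are almost monotone, and the deficits in Bieberbach's inequality have bounded sum. The area theorem then converts a small deficit, at the scale of a single step, into the absence of shielding at much larger scales.

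\paragraph{\bf Plan of the paper}
Section \ref{s:2} introduces the model and computes the slope of an arbitrary crack. The main results are stated in Section \ref{s:3}. In Section \ref{s:4} they are reduced to a lower semicontinuity theorem, which is proved in Section \ref{s:5}. The arguments from conformal mapping are collected in the Appendix.

\section{Preliminary results and solution concepts}\label{s:2}

We identify $\R^2$ with $\C$, denote by $\Hp$ the upper half-plane, and set $B_r:=B_r(0)$. The \emph{crack-tip function} is $W(z):=\re\sqrt z$. It vanishes on $(-\infty,0]$, and is positive and harmonic elsewhere.

\subsection{The model}
Let $\Omega$ be a bounded, simply connected Lipschitz domain. Let $\partial_N\Omega\subset\partial\Omega$ be a possibly empty finite union of open arcs with disjoint closures, with $\partial_D\Omega:=\partial\Omega\setminus\overline{\partial_N\Omega}\ne\emptyset$. We fix a loading $g\in \mathrm C^1([0,T];H^1(\Omega))$ and a continuum (a compact connected set) $K_0\subset\Omega$ with $0<\HH(K_0)<\infty$.

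A \emph{crack} is a continuum $K$ with $K_0\subset K\subset\overline\Omega$ and $\HH(K)<\infty$. Convergence of cracks always means convergence in the Hausdorff distance $\mathsf h$, with bounded lengths. We set $\md(K,K'):=\HH(K'\setminus K)$ if $K\subset K'$, and $\md(K,K'):=\infty$ otherwise. Then $\mathsf h\le\md$. The energy is
\[
\E(t,K):=\min\Big\{\frac2\pi\int_{\Omega\setminus K}|\nabla u|^2:\ u\in H^1_{\rm loc}(\Omega\setminus K),\ u=g(t)\text{ on }\partial_D\Omega\setminus K\Big\},
\]
where the factor $2/\pi$ is a convenient choice of units. We will use four known facts.
\begin{itemize}
\item[(F1)] The cracks of length at most a given constant form a compact set, on which $\md$ is jointly lower semicontinuous \cite[Cor.~3.3, 3.4]{DT02}.
\item[(F2)] The gradient of the minimizer $u$ depends continuously in $L^2$ on $(t,K)$ \cite[Thm.~5.1]{DT02}. Hence $\E$ and $\Pw:=\partial_t\E=\frac4\pi\int\nabla u\cdot\nabla\dot g$ are continuous and bounded.
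\item[(F3)] For $K\subset\Omega$, let $H_K$ be the space of functions in $H^1(\Omega)$ that vanish quasi-everywhere on $K$ and are constant on each arc of $\partial_N\Omega$. Then $u$ has a harmonic conjugate $v=v(t,K)\in H_K$, and $\nabla v$ is the orthogonal projection of $\nabla^\perp g(t)$ onto $\nabla H_K$ \cite[Sec.~4]{DT02}. In particular, for $K\subset K'\subset\Omega$ and $w:=v(t,K)-v(t,K')$,
\begin{equation}\label{release}
\nabla w\perp\nabla H_{K'},\qquad \E(t,K)-\E(t,K')=\frac2\pi\int_\Omega|\nabla w|^2 .
\end{equation}
\item[(F4)] \emph{Irwin's formula.} Suppose that, near the origin, $K$ coincides with $(-\infty,0]$, so that $|v|=aW+O(|z|)$ for some $a\ge0$. Then the derivative of $\E$ with respect to the length of this segment is $-a^2$ (\cite{Gri92}, \cite[Sec.~8]{DT02}).
\end{itemize}
By Wiener's criterion, $v$ is continuous in $\Omega$ and vanishes on $K$.

Throughout, $Z\subset\Omega$ denotes a closed Jordan domain. Every compact subset of $\Omega$ lies in the interior of such a set. Unless otherwise stated, the constants $c,C>0$ depend only on the data and on $Z$.

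\begin{lemma}\label{l:arcs}
Let $K\subset K'$ be cracks and $\ell=\md(K,K')$.
\begin{enumerate}
\item $K'\setminus K$ has at most countably many components. The closure of each of them meets $K$, and adding any family of them to $K$ gives a crack.
\item There is an increasing family of cracks $(K_\sigma)_{0\le\sigma\le\ell}$ from $K$ to $K'$ with $\md(K,K_\sigma)=\sigma$. For $\sigma<\ell$, $K_\sigma$ is obtained by successively attaching finitely many arcs to $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
A continuum of finite length is locally connected and arcwise connected. So the components of $K'\setminus K$ are open in $K'$, and (1) follows. For (2), take a dense sequence in $K'$. Join each of its points in turn to the set already constructed, by an arc in $K'$ stopped at the first contact. The resulting cracks converge to $K'$, so by (F1) the lengths of the arcs add up to $\ell$. Now grow the arcs one after another at unit speed.
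\end{proof}

\subsection{Stress intensity at an arbitrary point}
For an open disc $B$, let $\cls(B)$ be the class of pairs $(w,K)$ with the following properties: $K$ is closed in $B$, $K\cup\partial B$ is connected, and $w\in\mathrm C(B)$ is bounded, vanishes on $K$, and is harmonic in $B\setminus K$. We write $K$ for $K\cap B$ when $K$ is a crack. For $x\in K$ set
\[
\sI(w;x,r):=\frac1{\pi r}\int_0^{2\pi}w^2(x+re^{i\theta})\dd\theta .
\]
The next lemma is a form of Bonnet's monotonicity formula \cite{Bon96}, which was applied to nonsmooth cracks in \cite{CL13}.

\begin{lemma}\label{l:bonnet}
\begin{enumerate}
\item If $(w,K)\in\cls(B)$ and $x\in K$, then $\sI(w;x,\cdot)$ is nondecreasing, and
\[
\kappa^2(w;x):=\lim_{r\downarrow0}\sI(w;x,r)=\lim_{r\downarrow0}\frac2{\pi r}\int_{B_r(x)}|\nabla w|^2 .
\]
We set $\kappa(w;x):=0$ for $x\notin K$. For fixed $K$, $\kappa(\cdot\,;x)\ge0$ is a seminorm.
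\item On every $B'\Subset B$ we have $|w|\le C(B',B)\sup_B|w|\,\sqrt{\dist(\cdot,K\cup\partial B)}$. Uniformly bounded sequences in $\cls(B)$ have subsequences converging in $\cls(B)$, locally uniformly for the functions and in the Hausdorff sense for the sets $K\cup\partial B$. If $w_j\to w$ in this way and $x_j\to x\in B$, then
\begin{equation}\label{usc}
\limsup_{j\to\infty}\kappa(w_j;x_j)\le\kappa(w;x).
\end{equation}
\item Let $(w_j,K_j)\in\cls(B_{R_j})$ with $R_j\to\infty$ and $0\in K_j$. If $\sI(w_j;0,r)\to a^2$ for every $r>0$, then a subsequence of $(w_j)$ converges locally uniformly to a rotated copy of $\pm aW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D(r):=\int_{B_r(x)}|\nabla w|^2$. We have $\Delta(w^2)=2|\nabla w|^2$, and $w$ vanishes somewhere on each circle $\partial B_r(x)\subset B$. With norms in $L^2(\partial B_r(x))$, Wirtinger's inequality gives, for a.a.\ $r$,
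\begin{equation}\label{wirt}
D(r)=\int_{\partial B_r(x)}w\,\partial_rw\le\|w\|\,\|\partial_rw\|\le2r\|\partial_{\rm tan}w\|\,\|\partial_rw\|\le rD'(r).
\end{equation}
So $D(r)/r$ is nondecreasing. Since $(\pi r\sI)'=2D/r$, we obtain (1).

If $x\in K$ is nearest to $z$ and $d=|z-x|$ is small, the subharmonicity of $w^2$ gives $w^2(z)\le Cd\,\sI(w;x,2d)$. With (1), this is the estimate in (2). Together with interior gradient bounds it gives a local $\mathrm C^{1/2}$ bound, and hence compactness. Inequality \eqref{usc} follows from $\kappa^2(w_j;x_j)\le\sI(w_j;x_j,r)\to\sI(w;x,r)$.

In (3) the functions are locally bounded, by subharmonicity. Any limit has $\sI\equiv a^2$, so equality holds throughout \eqref{wirt}. The limit is therefore $\frac12$-homogeneous and extremal for Wirtinger's inequality.
\end{proof}

We call $x$ a \emph{tip} if $\kappa(w;x)>0$. At a tip, by (3), the blow-ups $r^{-1/2}w(x+r\,\cdot)$ accumulate only at rotated copies of $\pm\kappa(w;x)W$. Accordingly, the sets $(K-x)/r$ accumulate only at half-lines.

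For a crack $K\subset\Omega$ we write
\[
\kappa(t,K;x):=\kappa(v(t,K);x),\qquad \G(t,K):=\max_x\kappa^2(t,K;x).
\]
By (F2) and \eqref{usc}, $\kappa$ and $\G$ are upper semicontinuous in all their variables. Since $v$ is linear in $g(t)$, for $K\subset Z$ we have, locally uniformly in $\Omega$,
\begin{equation}\label{bounds}
\begin{gathered}
|v(t,K)|\le C\sqrt{\dist(\cdot,K)},\qquad \G(t,K)\le C,\\
|v(t,K)-v(t',K)|+|\kappa^2(t,K;\cdot)-\kappa^2(t',K;\cdot)|\le C|t-t'| .
\end{gathered}
\end{equation}

\subsection{The slope of the energy}
We first bound the energy release from above.

\begin{lemma}\label{l:upper}
If $K\subset K'\subset Z$, then $\E(t,K)-\E(t,K')\le C\,\md(K,K')$. Moreover, let $t_j\to t$, let $K_j\subsetneq K_j'$ both converge to $K\subset\Omega$, and let $K_j'\setminus K_j$ lie in a compact set $F$. Then
\begin{equation}\label{upper}
\limsup_{j\to\infty}\frac{\E(t_j,K_j)-\E(t_j,K_j')}{\md(K_j,K_j')}\le\max_{x\in F}\kappa^2(t,K;x).
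\end{equation}
\end{lemma}
\begin{proof}
In Lemma \ref{l:arcs}(2), replace the arcs by inscribed polygonal lines whose vertices include the points where later arcs are attached. We obtain cracks $K\cup P$ arbitrarily close to $K'$. Here $P$ is a finite union of segments, of total length at most $\md(K,K')$, lying arbitrarily near $K'\setminus K$.

Add the segments in order. The part of a segment not yet in the crack is a countable union of intervals, each starting on the crack, and we add these one at a time. By (F4) and (F2),
\[
\E(t,K)-\E(t,K\cup P)\le\md(K,K')\,\sup\{\kappa^2(t,\widetilde K;x):\ K\subset\widetilde K\subset K\cup P,\ x\in P\}.
\]
Both assertions now follow from (F2), \eqref{bounds}, and the upper semicontinuity of $\kappa$.
\end{proof}

The effect of an increment decays away from it.

\begin{lemma}\label{l:far}
There is $\varrho_0>0$ with the following property. Let $K\subset K'\subset Z$, $\ell=\md(K,K')$, and $4\ell\le\varrho\le\varrho_0$. Then
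\[
|v(t,K)-v(t,K')|(z)\le C\ell/\sqrt\varrho\qquad\text{whenever }\dist(z,K'\setminus K)\ge\varrho .
\]
\end{lemma}
\begin{proof}
Adding the components of $K'\setminus K$ one at a time, we may assume that there is only one. It lies in $\overline B_\ell(x)$ for some $x\in K\cap\overline{K'\setminus K}$. Choose $\varrho_0$ so that all circles $\partial B_\rho(x)$, $\rho\le\varrho_0$, lie in $\Omega$ and meet $K$.

Let $w$ be as in \eqref{release} and $D(\rho):=\int_{\Omega\setminus B_\rho(x)}|\nabla w|^2$. Test \eqref{release} with radial cut-offs of $w$. As in \eqref{wirt}, we get $D\le-\rho D'$ on $(\ell,\varrho_0)$. Since $D(\ell)\le C\ell$ by Lemma \ref{l:upper}, it follows that $D(\varrho/2)\le C\ell^2/\varrho$. As $w$ vanishes on $K$, we have $|w|\le C\ell/\sqrt\varrho$ on some circle of radius in $(\varrho/2,\varrho)$. Testing \eqref{release} with truncations of $w$ gives the same bound outside that circle.
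\end{proof}

The matching lower bound is proved in the Appendix.

\begin{proposition}[Geodesic extension]\label{p:geo}
Let $K\subset Z$ and $\kappa:=\kappa(t,K;x)\ge\kappa_0>0$. There is a univalent map $f:\Hp\to\Omega\setminus K$, with $f(iy)\to x$ as $y\downarrow0$, that has the following properties. The constants depend also on $\kappa_0$.
\begin{enumerate}
\item $|v(t,K)|(f(z))=\im z\,(1+O(|z|^2))$ for $|z|\le c$.
\item The function $q(y):=2y/|f'(iy)|$ is nondecreasing, bounded by $C$ on $(0,c)$, and $q(0):=q(0+)=\kappa^2$.
\item For every $\ell\in(0,c)$ there is a crack $K'$ with $\md(K,K')=\ell$ and
\[
\E(t,K)-\E(t,K')\ge\tfrac12\big(\kappa^2+q(c\sqrt\ell)\big)\,\ell-C\ell^2\ \ge\ \kappa^2\ell-C\ell^2 .
\]
\end{enumerate}
\end{proposition}

Combining this with \eqref{upper}, we find the slope of an arbitrary crack:
\begin{equation}\label{slope=G}
\slope(t,K)=\G(t,K)\qquad\text{for every crack }K\subset\Omega .
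\end{equation}

\subsection{Discrete solutions and Balanced Viscosity solutions}
Let $T/\tau$ be an integer and $K^0:=K_0$. By (F1) and (F2), problem \eqref{IM} has minimizers among all cracks, and we allow any choice of them. Set
\[
\ell^n:=\md(K^{n-1},K^n),\qquad L^n:=\md(K_0,K^n),\qquad s^n:=t^n+L^n .
\]
Following \cite{EM06}, we use $s$ as the evolution parameter. Given sequences $\tau_k$ and $\mu_k$, the interpolants are $(\st_k,\sL_k,\sK_k)(s):=(t^n,L^n,K^n)$ for $s\in[s^n,s^{n+1})$, and they are constant after the last step.

The viscous jump cost is
\[
\mathsf v(t,K_-,K_+):=\inf\int_0^{\md(K_-,K_+)}\big(\slope(t,K_\sigma)\vee1\big)\dd\sigma ,
\]
where the infimum is over all increasing families from $K_-$ to $K_+$ with $\md(K_-,K_\sigma)=\sigma$. For left-continuous curves, the definition in \cite{RS17} reads as follows.

\begin{definition}[Balanced Viscosity solution]
Let $K(\cdot)$ be an increasing, left-continuous curve of cracks with $K(0)=K_0$ and jump set $\mathrm J$. It is a BV solution if it satisfies the local stability condition
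\begin{equation}\label{Sloc}\tag{$\mathrm S_{\rm loc}$}
\slope(t,K(t))\le1\qquad\text{for every }t\notin\mathrm J,
\end{equation}
and, for every $t$, the energy balance
\begin{equation}\label{Ebv}\tag{$\mathrm E_{\md,\mathsf v}$}
\begin{aligned}
\E(t,K(t))+\md(K_0,K(t))&+\sum_{r\in\mathrm J,\ r<t}\Big(\mathsf v\big(r,K(r),K(r+)\big)-\md\big(K(r),K(r+)\big)\Big)\\
&=\E(0,K_0)+\int_0^t\Pw(r,K(r))\dd r .
\end{aligned}
\end{equation}
\end{definition}

\section{Main results}\label{s:3}

\subsection{Earlier results}\label{ss:survey}
The vanishing-viscosity limit along a prescribed path was studied in \cite{KMZ08,TZ09}. In \cite{LT11}, and in \cite{ALL20} for planar elasticity, the path is chosen among $\mathrm C^{1,1}$ curves with a fixed bound on the curvature. A class of regular curves with branches and kinks is treated in \cite{CrL17}. The constraints serve to control the release rates under Hausdorff convergence. Other forms of local minimality, for general cracks, were proposed in \cite{DT02b,Lar10}. In \cite{DT02,DRST} Griffith's criterion is derived under the assumption that finitely many tips move along regular curves.

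Release rates for arbitrary extensions of a straight crack are analyzed in \cite{CFM10}, and for connected cracks with density $1/2$ at the tip in \cite{CL13,BCL15}. Growth along hyperbolic geodesics comes from the Laplacian path models of \cite{CM02}; here it only provides competitors.

\subsection{Main results: convergence of the scheme}
We assume from now on that
\begin{equation}\label{regime}
\tau_k\to0,\qquad\mu_k\to\infty,\qquad\mu_k\tau_k\to\eps\in[0,\infty).
\end{equation}

\begin{maintheorem}[Convergence to a Griffith evolution]\label{th:1}
There is $S>0$ such that, along a subsequence, $(\st_k,\sL_k,\sK_k)$ converges uniformly on $[0,S]$ to a nondecreasing Lipschitz curve $(\st,\sL,\sK)$ with $\st(s)+\sL(s)=s$ and $\st(S)=T$. Let
\[
I:=\{s\in[0,S]:\sK(s)\subset\Omega\},\qquad\sG(s):=\slope(\st(s),\sK(s)).
\]
Then the following hold on the interval $I$.
\begin{enumerate}
\item $\sL(s)=\HH(\sK(s)\setminus K_0)$.
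\item $\sG$ is continuous, and $\slope(\st_k,\sK_k)\to\sG$ locally uniformly.
\item Griffith's criterion holds almost everywhere:
\begin{equation}\label{griffith}
(\sG-1)_+\,\st'=\eps\,\sL',\qquad(1-\sG)_+\,\sL'=0 .
\end{equation}
\item For every $s\in I$,
\begin{equation}\label{balance}
\E(\st(s),\sK(s))+\int_0^s\sG\,\sL'=\E(0,K_0)+\int_0^s\Pw(\st,\sK)\,\st' .
\end{equation}
\end{enumerate}
\end{maintheorem}

To return to the original time, for $t\in\st(I)$ we set $\mathsf s(t):=\min\{s:\st(s)=t\}$ and $K(t):=\sK(\mathsf s(t))$.

\begin{maintheorem}[Balanced Viscosity and viscous solutions]\label{th:2}
If $\eps=0$, then $K(\cdot)$ is a BV solution on $\st(I)$. If $\eps>0$, then $L(t):=\HH(K(t)\setminus K_0)$ is of class $\mathrm C^1$, and
\[
\eps\dot L=\big(\slope(t,K(t))-1\big)_+,\qquad\frac{\mathrm d}{\mathrm dt}\E(t,K(t))+\dot L+\eps\dot L^2=\Pw(t,K(t)).
\]
\end{maintheorem}

We abbreviate $\kappa(s;x):=\kappa(\st(s),\sK(s);x)$, and define $\kappa_k(s;x)$ likewise from the interpolants.

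\begin{maintheorem}[Structure of the crack]\label{th:3}
Every $s_0\in I$ has a neighborhood $U$ in $I$ on which there are finitely many continuous curves $x_1,\dots,x_p$, $p\ge0$, with disjoint images and the following properties.
\begin{enumerate}
\item $x_i(s)$ is a tip of $\sK(s)$, and $\kappa(s;x_i(s))$ is continuous in $s$.
\item For $s_1<s_2$ in $U$, every point of $\sK(s_2)\setminus\sK(s_1)$ is of the form $x_i(s)$, with $s\in[s_1,s_2]$ and $\kappa^2(s;x_i(s))=\sG(s)\ge1$.
\item If $s_j\to s\in U$ and $r_j\downarrow0$, the sets $(\sK(s_j)-x_i(s_j))/r_j$ accumulate only at half-lines.
\end{enumerate}
\end{maintheorem}

By a diagonal argument, these results also cover the iterated limit in which first $\tau\to0$ and then $\mu\to\infty$. This is the counterpart for fracture of \cite[Thm.~2]{RS17}, for the evolutions generated by the scheme. We do not prove that the limit is unique, and we do not treat the evolution after the crack has reached $\partial\Omega$.

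\section{Proofs of Theorems \ref{th:1}, \ref{th:2}, and \ref{th:3}}\label{s:4}

\paragraph{\bf Estimates for the discrete solutions}
Let $\mu$ be large and $\tau$ small. We consider the steps for which $K^n\subset Z$, and set $\lambda^n:=\G(t^n,K^n)\vee1$. Proposition \ref{p:geo} is used with $\kappa_0^2=1/2$.

\begin{proposition}\label{p:step}
Let $n\ge1$.
\begin{enumerate}
\item $\lambda^n=1+\mu\ell^n$. In particular, $\ell^n\le C/\mu$.
\item The closure of each component of $K^n\setminus K^{n-1}$ contains a point $x$ with $\kappa^2(t^n,K^n;x)=\lambda^n$.
\item Let $K^{n-1}\subset K\subsetneq K^n$, $\ell=\md(K,K^n)$, and $\kappa^2:=\kappa^2(t^n,K;x)\ge1/2$. With $q$ associated with $(t^n,K,x)$,
\begin{equation}\label{onestep}
\tfrac12\big(\kappa^2+q(c\sqrt\ell)\big)-C\ell\le\frac{\E(t^n,K)-\E(t^n,K^n)}{\ell}\le\lambda^n+C\ell .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
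We omit $t^n$. Comparing $K^n$ with its extensions and using \eqref{slope=G}, we get $\G(K^n)\le1+\mu\ell^n$. Comparing it with a crack $K$ as in (3), we get
\begin{equation}\label{remove}
\E(K)-\E(K^n)\ge\big(1+\mu\ell^n-\tfrac\mu2\ell\big)\,\ell\ge\ell .
\end{equation}
Let $A$ be a component of $K^n\setminus K^{n-1}$. Apply \eqref{remove} to the family that joins $K^n\setminus A$ to $K^n$ in Lemma \ref{l:arcs}, and let $\ell\to0$. By \eqref{upper}, $\max_{\overline A}\kappa^2(K^n;\cdot)\ge1+\mu\ell^n$. This proves (1) and (2).

The geodesic extension of $K$ of length $\ell$ is a competitor with the same dissipation as $K^n$. This gives the first inequality in \eqref{onestep}. For the second, join $K$ to $K^n$ by a family $(K_\sigma)$ and set
\[
m(\sigma):=\frac{\E(K_\sigma)-\E(K^n)}{\ell-\sigma},\qquad0\le\sigma<\ell .
\]
We have $m(\sigma)\ge\G(K_\sigma)-C(\ell-\sigma)$. Indeed, this follows from the first inequality if $\G(K_\sigma)\ge1$, and from \eqref{remove} otherwise. By Lemma \ref{l:upper}, $\E(K_\sigma)$ is Lipschitz in $\sigma$, with derivative at least $-\G(K_\sigma)$. Hence
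\[
m'(\sigma)\ge\frac{m(\sigma)-\G(K_\sigma)}{\ell-\sigma}\ge-C\qquad\text{a.e.}
\]
Since $\limsup_{\sigma\uparrow\ell}m(\sigma)\le\lambda^n$ by \eqref{upper}, we conclude that $m(0)\le\lambda^n+C\ell$.
\end{proof}

For a suitable constant $C_1$ we define
\[
\gamma^n:=\lambda^{n+1}-\lambda^n+C_1(\tau+\ell^{n+1}).
\]
Suppose that $\ell^{n+1}>0$ and $\kappa^2(t^n,K^n;x)=\lambda^n$. Then \eqref{bounds}, and \eqref{onestep} at step $n+1$, give
\begin{equation}\label{gain}
0\le q\big(c\sqrt{\ell^{n+1}}\big)-q(0)\le2\gamma^n,\qquad q\text{ associated with }(t^{n+1},K^n,x).
\end{equation}
In fact $\gamma^n\ge0$ for all $n$. This is trivial if $\lambda^n=1$, and follows from \eqref{bounds} if $\ell^{n+1}=0$.

Comparison of $K^n$ with $K^{n-1}$ shows that $L^n\le C$ and $\ell^n\le C/\sqrt\mu$ at all steps, whether or not $K^n\subset Z$. Since $\lambda^n$ is bounded, a telescoping sum and Proposition \ref{p:step}(1) yield
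\begin{equation}\label{sums}
\sum_n\gamma^n\le C,\qquad\sum_{n\ge1}|\ell^{n+1}-\ell^n|=\frac1\mu\sum_{n\ge1}|\lambda^{n+1}-\lambda^n|\le\frac C\mu .
\end{equation}

\subsection{Proof of Theorem \ref{th:1}}
\emph{\textbf{Claim 1:} compactness.} The increments $s^n-s^{n-1}$ vanish uniformly, the final values of $s^n$ are bounded, and $\mathsf h\le\md$. The Ascoli--Arzel\`a argument and (F1) give the subsequence and the limit curve. Moreover, $\Lambda(s):=\md(K_0,\sK(s))$ satisfies
\begin{equation}\label{golab}
\Lambda(b)-\Lambda(a)\le\sL(b)-\sL(a)\qquad\text{for }a\le b .
\end{equation}
On a compact subinterval of $I$, all cracks lie in a fixed $Z$ when $k$ is large, so the discrete estimates apply.

The key to the rest of the proof is the following result, to which Section \ref{s:5} is devoted.

\begin{theorem}\label{th:lsc}
Let $s_k\to s\in I$, and let $x$ be a tip of $\sK(s)$. Then, for every $\rho>0$,
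\[
\liminf_{k\to\infty}\ \max_{\overline B_\rho(x)}\kappa_k(s_k;\cdot)\ge\kappa(s;x).
\]
\end{theorem}

\emph{\textbf{Claim 2:} assertion (2) holds.} By Theorem \ref{th:lsc} and upper semicontinuity, $\G(\st_k(s_k),\sK_k(s_k))\to\sG(s)$ whenever $s_k\to s\in I$. This is equivalent to (2).

\emph{\textbf{Claim 3:} $(\sG-1)_+\st'=\eps\sL'$.} By Proposition \ref{p:step}(1), $(\lambda^n-1)\tau=\mu\tau\,\ell^n$. Sum over the steps with $s^n\in(a,b]$, and pass to the limit using Claim 2.

\emph{\textbf{Claim 4:} $E(s):=\E(\st(s),\sK(s))$ satisfies $E'\le\Pw\,\st'-(\sG\vee1)\sL'$.} By Lemma \ref{l:upper} and \eqref{golab}, $E$ is locally Lipschitz on $I$. We have
\[
\E(t^n,K^n)-\E(t^{n-1},K^{n-1})\le\int_{t^{n-1}}^{t^n}\Pw(t,K^{n-1})\dd t-\lambda^{n-1}\ell^n+C(\tau+\ell^n)\ell^n .
\]
This follows from \eqref{bounds} and the first inequality in \eqref{onestep} if $\lambda^{n-1}>1$, and from \eqref{remove} if $\lambda^{n-1}=1$. We sum and pass to the limit, using (F2) and Claim 2.

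\emph{\textbf{Claim 5:} conclusion.} By the definition of the slope, $E'\ge\Pw\,\st'-\sG\Lambda'$ a.e. With Claim 4 and \eqref{golab}, we obtain
\[
(\sG\vee1)\,\sL'\le\sG\,\Lambda'\le\sG\,\sL'\qquad\text{a.e.\ in }I .
\]
Thus $\sG\ge1$ where $\sL'>0$, we have $\Lambda=\sL$, and equality holds in Claim 4. This proves (1), (3), and (4). \qed

\subsection{Proof of Theorem \ref{th:2}}
If $\eps>0$, then \eqref{griffith} gives $\st'=\eps/(\eps+(\sG-1)_+)$, which is continuous and positive. It suffices to change variables in \eqref{griffith} and \eqref{balance}.

Let $\eps=0$. The jumps of $K(\cdot)$ correspond to the maximal intervals $[a,b]$ on which $\st$ is constant. A point outside the interiors of these intervals, and other than an initial point $a=0$, is a limit of points at which $\st'>0$ and \eqref{griffith} holds. Since $\sG$ is continuous, $\sG\le1$ at such a point. This gives \eqref{Sloc}. It also gives $\sG\sL'=\sL'$ a.e.\ outside these intervals.

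On an interval $[a,b]\subset I$ with $\st\equiv r$ we have $\sL'=1$ and $\sG\ge1$. By \eqref{balance},
\[
\E(r,K(r))-\E(r,K(r+))=\int_a^b(\sG\vee1)\ge\mathsf v(r,K(r),K(r+)).
\]
By Lemma \ref{l:upper}, the cost of any transition is at least the drop in energy, so equality holds. Now \eqref{Ebv} is \eqref{balance} at $s=\mathsf s(t)$. \qed

\subsection{Proof of Theorem \ref{th:3}}
Let $s_j\to s\in I$, and let $x$ be a tip of $\sK(s)$.

\emph{\textbf{Claim 1:} there are $z_j\to x$ with $\kappa(s_j;z_j)\to\kappa(s;x)$.} Fix $\rho>0$. By upper semicontinuity, we may choose increasing indices $k_j$ with
\[
\max_{\overline B_\rho(x)}\kappa_{k_j}(s_j;\cdot)\le\max_{\overline B_\rho(x)}\kappa(s_j;\cdot)+1/j .
\]
Apply Theorem \ref{th:lsc} along $(k_j)$, and then let $\rho\downarrow0$.

\emph{\textbf{Claim 2:} for such $z_j$ and any $r_j\downarrow0$, the sets $(\sK(s_j)-z_j)/r_j$ accumulate only at half-lines. Moreover, $\kappa(s_j;y_j)\to0$ whenever $y_j\to x$ and $y_j\ne z_j$.} Write $v_j$ and $v$ for the conjugates at $s_j$ and $s$. For fixed $A,r>0$ and large $j$,
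\[
\kappa^2(s_j;z_j)\le\sI(v_j;z_j,Ar_j)\le\sI(v_j;z_j,r)\longrightarrow\sI(v;x,r).
\]
Letting $r\downarrow0$, we see that Lemma \ref{l:bonnet}(3) applies to $r_j^{-1/2}v_j(z_j+r_j\,\cdot)$. This proves the first assertion. For the second, take $r_j=|y_j-z_j|$ and use \eqref{usc}, since $\kappa(W;\cdot)=0$ away from the origin.

\emph{Conclusion.} The compact set $\{\kappa(s_0;\cdot)\ge1\}$ is discrete by Claim 2, hence finite. By Claims 1 and 2, its points are the centers of disjoint discs such that, for all $s$ near $s_0$, each disc contains exactly one point $x_i(s)$ with $\kappa(s;x_i(s))>1/2$. By upper semicontinuity we may assume that $\kappa(s;\cdot)<1$ outside the discs. Claims 1 and 2, applied at each such $s$, give (1) and (3).

A point $y\in\sK(s_2)\setminus\sK(s_1)$ is a limit of points of increments $K^n\setminus K^{n-1}$, with $s^n\to s\in[s_1,s_2]$ along a subsequence. Proposition \ref{p:step}(2), Theorem \ref{th:1}(2), and upper semicontinuity give $\kappa^2(s;y)\ge\sG(s)\vee1$. This proves (2). \qed

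\section{Proof of Theorem \ref{th:lsc}}\label{s:5}

\paragraph{\bf Outline and notation}
We go back to a step after which the crack has grown very little near $x$, and at which the tip is not shielded. Then we show that the later steps cannot shield it.

Assume $x=0$, and set $K^*:=\sK(s)$, $v^*:=v(\st(s),K^*)$, and $\kappa_*:=\kappa(s;0)>0$. Write $v^n:=v(t^n,K^n)$, and let $N$ be the step with $s^N\le s_k<s^{N+1}$, or the last step if there is none. Fix $Z$ containing $K^*$ in its interior.

It suffices to prove the inequality along a subsequence of any given subsequence. For each integer $j$ we pick $k=k_j$ in the given subsequence so large that
\begin{equation}\label{kj}
\tau+\frac1\mu+\mathsf h(K^N,K^*)+\sup_Z|v^N-v^*|\le8^{-j}.
\end{equation}
We omit the index $j$, pass freely to subsequences, and understand $o(1)$ as $j\to\infty$.

\paragraph{\bf Step 1: low intensity along the sides of a tip}
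There is $\eps_0>0$ with the following property. Let $K\subset Z$ be a crack, and let $\varrho$ be so small that $B_{2\varrho}\subset Z$ and $K_0\not\subset B_{2\varrho}$. Suppose that $\dist(0,K)\le\varrho/4$, and that $K\cap B_{2\varrho}$ lies within $\eps_0\varrho$ of a half-line issuing from $0$. Then
\begin{equation}\label{flank}
\kappa(t,K;y)<1\qquad\text{for all }t\text{ and all }|y|=\varrho .
\end{equation}
Otherwise, by \eqref{bounds}, a sequence of rescalings $\varrho^{-1/2}v(\varrho\,\cdot)$ would converge in $\cls(B_2)$. In the annulus $1/4<|z|<2$ the limit set would be a radial segment. By reflection, the limit function would be Lipschitz near the unit circle, contradicting \eqref{usc}.

Since $0$ is a tip of $K^*$, we can fix $R\le\varrho_0$ with $B_{6R}\subset Z$ and $K_0\not\subset B_{6R}$ such that, for every $\varrho\le2R$, the set $K^*\cap B_{3\varrho}$ lies within $\eps_0\varrho/2$ of a half-line issuing from $0$. From now on constants may depend on $R$ and $\kappa_*$.

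\paragraph{\bf Step 2: choice of a starting step}
Call a component of $K^n\setminus K^{n-1}$ \emph{near} if it meets $\overline B_R$, and \emph{far} otherwise. Let $\hat\ell^n$ be the total length of the near components, and set $\Sigma(n):=\sum_{n<m\le N}\hat\ell^m$. Along a subsequence, one of the following cases holds for all $j$.

\textbf{Case (1):} $\Sigma(0)\ge2^{-j}$. For $j<i\le2j$ consider the disjoint sets
\[
\mathcal N_i:=\{n:\ 2^{-i}\le\Sigma(n)<2^{1-i},\ \hat\ell^n>0\}\subset\{1,\dots,N-1\}.
\]
By \eqref{sums}, one of them satisfies $\sum_{\mathcal N_i}\gamma^n\le C/j$. Set $\delta:=2^{1-i}$. Since $\hat\ell^n\le C/\mu$, we have $\sum_{\mathcal N_i}\hat\ell^n\ge\delta/2-C/\mu$. By \eqref{sums} and \eqref{kj}, $\sum_{\mathcal N_i}\ell^{n+1}\ge\delta/4$ for large $j$. So there is $n_*\in\mathcal N_i$ with
\begin{equation}\label{good}
\hat\ell^{n_*}>0,\qquad\ell^{n_*+1}>0,\qquad\gamma^{n_*}\le\frac{C}{j\delta}\,\ell^{n_*+1}.
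\end{equation}

\textbf{Case (2):} $\Sigma(0)<2^{-j}$. Set $n_*:=0$ and $\delta:=2^{-j}$.

In both cases $\Sigma(n_*)<\delta$ and $4^{-j}\le\delta\le2^{-j}$.

\paragraph{\bf Step 3: localization}
By \eqref{kj}, $K^N$ has a point within $o(\delta)$ of the origin. Join it to $K^{n_*}$ by an arc in $K^N$. Before it meets $K^{n_*}$, the arc has length at most $\Sigma(n_*)$ inside $B_R$. Hence $\dist(0,K^{n_*})\le2\delta$.

For $n_*\le n\le N$, Step 1 now applies to $K^n\subset K^N$ at all scales $\varrho\in[8\delta,2R]$. Components have diameter at most $C/\mu=o(\delta)$. By Proposition \ref{p:step}(2) and \eqref{flank},
\begin{equation}\label{local}
\text{all near components at the steps }n_*\le n\le N\text{ lie in }B_{9\delta}.
\end{equation}

\paragraph{\bf Step 4: blow-up at an intermediate scale}
Set $r:=\sqrt j\,\delta$, so that $r\to0$ and $\delta/r\to0$. After a rotation, we may assume that $r^{-1/2}v^*(r\,\cdot)\to\pm\kappa_*W$. Consider pairs $(w,K)\in\cls(B_{R/2})$, where $K$ is a crack with $K^{n_*}\subset K\subset K^N$, and define
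\[
\|w\|:=\sup_{B_{R/2}}|w|,\qquad\phi(w):=\frac{w(r)}{\sqrt r},\qquad m(w):=\sup_{B_{9\delta}}\kappa(w;\cdot).
\]
Take any sequence of such pairs with $\|w\|\le1$. By \eqref{kj} and Step 3, $K/r$ converges locally to $(-\infty,0]$. By Lemma \ref{l:bonnet}(2), $r^{-1/2}w(r\,\cdot)$ converges along a subsequence. The limit is harmonic off $(-\infty,0]$, vanishes there, and is bounded by $C\sqrt{|z|}$. After composition with $z^2$ and reflection, Liouville's theorem shows that it is a multiple of $W$. Therefore
\begin{equation}\label{blow}
r^{-1/2}w(r\,\cdot)-\phi(w)W\to0\qquad\text{locally uniformly}.
\end{equation}
By \eqref{usc} and homogeneity, there is $\omega=o(1)$ such that all these pairs satisfy
\begin{equation}\label{mphi}
|\phi(w)|\le C\|w\|,\qquad m(w)\le|\phi(w)|+\omega\|w\| .
\end{equation}
Also, $|\phi(v^N)|\to\kappa_*$ by \eqref{kj}. In terms of the ratio $\beta(w):=m(w)/|\phi(w)|$, it remains to prove that
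\begin{equation}\label{goal}
\beta(v^N)\ge1-o(1).
\end{equation}

\paragraph{\bf Step 5: the tip is not shielded at the starting step}
We construct $w_0$ with
\begin{equation}\label{start}
(w_0,K^{n_*})\in\cls(B_{R/2}),\qquad\|w_0\|\le C,\qquad|\phi(w_0)|\ge c,\qquad\beta(w_0)\ge1-o(1).
\end{equation}
In Case (2), Step 3 shows that $0\in K_0$ and $K^*\cap B_R=K_0\cap B_R$. We take $w_0:=v^*$, for which $m(w_0)\ge\kappa_*$ and $|\phi(w_0)|\to\kappa_*$.

In Case (1), we take $w_0:=v(t^{n_*+1},K^{n_*})$. By \eqref{good}, \eqref{local}, and Proposition \ref{p:step}(2), there is $x_*\in B_{9\delta}$ with $\kappa^2(t^{n_*},K^{n_*};x_*)=\lambda^{n_*}$. By \eqref{bounds} we may assume that $\kappa^2(w_0;x_*)\to q_0\ge1$. Let $f$ and $q$ be given by Proposition \ref{p:geo} for $(t^{n_*+1},K^{n_*},x_*)$, and set
\[
f_j(z):=\frac{f(\sqrt r\,z)-x_*}r,\qquad q_j(y):=\frac{2y}{|f_j'(iy)|}=q(\sqrt r\,y),\qquad y_j:=c\sqrt{\ell^{n_*+1}/r}\to0 .
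\]
By \eqref{gain} and \eqref{good},
\[
q_j(y_j)-q_j(0)\le\frac{Cr}{j\delta}\,y_j^2=o(y_j^2).
\]
Lemma \ref{l:rigid} shows that $f_j\to az^2$ with $|a|=1/q_0$. Let $b:=\lim|\phi(w_0)|$. Since $x_*/r\to0$, \eqref{blow} and Proposition \ref{p:geo}(1) give $b\,W(az^2)=\im z$ on $\Hp$. Taking suprema over $|z|=1$, we find $b^2=q_0$. As $m(w_0)\ge\kappa(w_0;x_*)$, \eqref{start} follows.

\paragraph{\bf Step 6: propagation and conclusion}
Let $n_1<\dots<n_p$ be the steps in $(n_*,N]$ with $\hat\ell^n>0$. Set $w_i:=v^{n_i}$. Let $w_i^-$ be the conjugate at time $t^{n_i}$ for the crack obtained from $K^{n_i}$ by removing the near components of that step. Finally, set $w_{p+1}^-:=v^N$. We follow $\beta$ along the chain
\[
w_0,\ w_1^-,\ w_1,\ w_2^-,\ \dots,\ w_p,\ w_{p+1}^- .
\]

\emph{From $w_i^-$ to $w_i$.} By Proposition \ref{p:step}(2) and \eqref{local}, $m(w_i)^2=\lambda^{n_i}\ge1$. By \eqref{onestep}, $\lambda^{n_i}\ge m(w_i^-)^2-C\hat\ell^{n_i}$. Lemma \ref{l:far} with $\varrho=r/2$ gives $|\phi(w_i)-\phi(w_i^-)|\le C\hat\ell^{n_i}/r$. By \eqref{mphi}, both $|\phi(w_i)|$ and $|\phi(w_i^-)|$ are then at least $1-o(1)$. Hence
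\begin{equation}\label{inner}
\beta(w_i)\ge\beta(w_i^-)-C\hat\ell^{n_i}/r .
\end{equation}

\emph{From $w_{i-1}$ to $w_i^-$.} These two functions correspond to the same crack in $B_R$. Set $\sigma_i:=\|w_i^--w_{i-1}\|$, so that $\sigma_1\le C$. For $i\ge2$ the two states differ only by the passage of time and by far components. With $n_{p+1}:=N$, \eqref{bounds} and Lemma \ref{l:far} give $\sigma_i\le C(s^{n_i}-s^{n_{i-1}})$. Thus $\sum_i\sigma_i\le C$.

All members of the chain have $|\phi|\ge c$. By the first estimate in \eqref{mphi}, the function
\[
w:=\frac{w_i^-}{\phi(w_i^-)}-\frac{w_{i-1}}{\phi(w_{i-1})}
\]
satisfies $\|w\|\le C\sigma_i$. Moreover $\phi(w)=0$. Since $m$ is a seminorm, the second estimate in \eqref{mphi} gives
\begin{equation}\label{outer}
|\beta(w_i^-)-\beta(w_{i-1})|\le m(w)\le C\omega\,\sigma_i .
\end{equation}

Summing \eqref{inner} and \eqref{outer}, we obtain
\[
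\beta(v^N)\ge\beta(w_0)-C\delta/r-C\omega .
\]
With \eqref{start}, this is \eqref{goal}. \qed

\appendix
\section{Auxiliary results}

For a univalent map $f$ on $\Hp$ we write $q(y):=2y/|f'(iy)|$. The first lemma is the classical proof of Bieberbach's inequality \cite[Ch.~1]{Pom75}, with the remainder term kept.

\begin{lemma}\label{l:area}
Let $y>0$ and $a:=f'(iy)/(2iy)$. For suitable branches of the square roots,
\begin{equation}\label{area}
\int_{\Hp\setminus(0,iy]}\bigg|\frac{\mathrm d}{\mathrm dz}\bigg(\sqrt{\frac a{f(z)-f(iy)}}-\frac1{\sqrt{z^2+y^2}}\bigg)\bigg|^2\le\frac{\pi\,q'(y)}{4y\,q(y)} .
\end{equation}
In particular, $q$ is nondecreasing.
\end{lemma}
\begin{proof}
In the variable $\zeta=(z-iy)/(z+iy)$, the function
\[
\varphi(\zeta):=\frac{f(z)-f(iy)}{2iyf'(iy)}=\zeta+a_2\zeta^2+\dots
\]
is univalent in the unit disc, and $a_2=1+iyf''(iy)/f'(iy)$. Hence $2-\re a_2=yq'(y)/q(y)$. The area theorem states that
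\[
\varphi(\xi^2)^{-1/2}=\frac1\xi+\sum_{n\ge1}b_n\xi^n,\qquad b_1=-\frac{a_2}2,\qquad\sum_{n\ge1}n|b_n|^2\le1 .
\]
So $e(\xi):=\varphi(\xi^2)^{-1/2}-1/\xi+\xi$ satisfies
\[
\int_{|\xi|<1}|e'|^2=\pi\Big(|1+b_1|^2+\sum_{n\ge2}n|b_n|^2\Big)\le\pi(2-\re a_2).
\]
The map $z\mapsto\xi=\sqrt\zeta$ is conformal from $\Hp\setminus(0,iy]$ onto a half-disc. It transforms $e/(2iy)$ into the function differentiated in \eqref{area}.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $f_j$ be univalent on $\Hp$, with $f_j(iy)\to0$ as $y\downarrow0$. Assume that $q_j(0)\to q_0>0$, that $\limsup_jq_j(y)\le C$ for every $y>0$, and that $q_j(y_j)-q_j(0)=o(y_j^2)$ for some $y_j\downarrow0$. Then a subsequence of $(f_j)$ converges locally uniformly to $az^2$, with $|a|=1/q_0$.
\end{lemma}
\begin{proof}
Since $q_j$ is nondecreasing, $|f_j(iy)|\le y^2/q_j(0)$. Moreover, $|f_j'(i)|$ is bounded from above and below. By Koebe's distortion theorem, a subsequence converges to a univalent map $f$.

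By the mean value theorem there are $\eta_j\in[y_j/2,y_j]$ with $q_j'(\eta_j)=o(\eta_j)$. We have $f_j(i\eta_j)\to0$, so $f$ has no zeros, by Hurwitz's theorem. We may assume that $f_j'(i\eta_j)/(2i\eta_j)\to a$, where $|a|=1/q_0$. The right-hand side of \eqref{area} at $y=\eta_j$ tends to zero. Therefore $\sqrt{a/f}=1/z+b$ for a constant $b$, that is, $f=az^2/(1+bz)^2$. For this map $q(y)=|1+iby|^3/|a|$, which is bounded only if $b=0$.
\end{proof}

\paragraph{\bf Proof of Proposition \ref{p:geo}}
Write $v:=v(t,K)$.

\paragraph{\bf Step 1: a chart of uniform size}
Let $D$ be the unbounded component of $\C\setminus K$, and note that $v=0$ outside $D$. Let $\psi$ map $\{|\zeta|>1\}$ conformally onto $D$, with $\psi(\infty)=\infty$, and set $\Psi(\xi):=\psi(e^{-i\xi})$. The Green function of $D$ with pole at infinity equals $\im\xi$ at $\Psi(\xi)$, and it dominates that of $\C\setminus Z$. So there is $b>0$, depending only on $Z$, such that $\Psi$ maps $\{0<\im\xi<b\}$ into a fixed compact subset of $\Omega$.

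By reflection, $v\circ\Psi=\im\Phi$, where $\Phi$ is holomorphic in $\{|\im\xi|<b\}$ and real on $\R$. We have $|\Phi'|+|\Phi''|\le C$ for $|\im\xi|\le b/2$. The distortion estimate $|\psi'(\zeta)|\ge\mathrm{cap}(K)(1-|\zeta|^{-2})$, see \cite{Pom75}, gives $|\Psi'(\xi)|\ge c\im\xi$ in the strip.

Since $|\nabla W^2|=1$ on $(0,\infty)$, a blow-up at $x$ provides points $z_j\to x$ in $D$ with $|\nabla v^2|(z_j)\to\kappa^2$. Write $z_j=\Psi(\xi_j)$. We may assume that $\xi_j\to\xi_0\in\R$. Then
\[
\kappa^2=\lim_{j\to\infty}\frac{2|\im\Phi(\xi_j)|\,|\Phi'(\xi_j)|}{|\Psi'(\xi_j)|}\le C\,\Phi'(\xi_0)^2 .
\]
Changing the sign of $v$ if necessary, we have $\Phi'(\xi_0)\ge c\kappa_0$. Hence there is $\varrho>0$, depending only on the data, $Z$, and $\kappa_0$, such that
\[
f_0(z):=\Psi\big(\Phi^{-1}(\Phi(\xi_0)+z)\big)
\]
is univalent on $B_\varrho^+:=B_\varrho\cap\Hp$, with values in $\Omega\setminus K$. It satisfies $v(f_0(z))=\im z$.

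Let $M_\pm(z):=z/(1\pm z^2/\varrho^2)$. The map $M_+$ is conformal from $B_\varrho^+$ onto $\Hp$. We define $f:=f_0\circ M_+^{-1}$. Then (1) holds, and
\begin{equation}\label{Qq}
|\nabla v^2|(f(z))=\frac{2\im z}{|f'(z)|}\,\big(1+O(|z|^2)\big).
\end{equation}
The left-hand side is bounded, by \eqref{bounds} and interior gradient estimates. So $q\le C$ on $(0,c)$.

\paragraph{\bf Step 2: the geodesic ends at $x$}
Write $z_j=f(\alpha_j+i\eta_j)$, where $\alpha_j+i\eta_j\to0$. Lemma \ref{l:area} applies on every vertical line. With \eqref{Qq}, it gives
\[
\frac{2y}{|f'(\alpha_j+iy)|}\ge\kappa^2-o(1)\qquad\text{for all }y\ge\eta_j .
\]
In the limit $q\ge\kappa^2$. Integrating along these lines, we also get $|f(iy)-x|\le y^2/\kappa^2$. Thus $f(iy)\to x$, and therefore $|f(iy)-x|\le y^2/q(0)$.

The blow-ups at $x$ show that $v^2(z)\le(\kappa^2+o(1))|z-x|$ as $z\to x$. Taking $z=f(iy)$ and using (1), we find $q(0)\le\kappa^2$. This proves (2).

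\paragraph{\bf Step 3: the energy release}
Let $K':=K\cup f((0,iy])$, with $y$ chosen so that the new arc has length $\ell$. If $\sigma$ is the arclength at $f(i\eta)$, then $\mathrm d(\eta^2)=q(\eta)\dd\sigma$. Hence $\eta^2\ge\kappa_0^2\sigma$. Splitting the arc at its midpoint, we obtain
\begin{equation}\label{y2}
\tfrac12\Big(\kappa^2+q\big(\kappa_0\sqrt{\ell/2}\big)\Big)\,\ell\le y^2\le C\ell .
\end{equation}

The map $M_-$ is conformal from $B_\varrho^+$ onto $\Hp\setminus[i\varrho/2,i\infty)$, and sends the diameter onto $\R$. Let
\[
\widetilde w:=\big(v-v(t,K')\big)\circ f_0\circ M_-^{-1}.
\]
This function is bounded and vanishes on $\R$. The new arc corresponds to a segment $(0,i\tilde y]$ with $\tilde y=y(1+O(y^2))$, on which $\widetilde w=\im M_-^{-1}(z)\ge\im z$.

In each quadrant of $\Hp$, compare $\widetilde w$ with the harmonic function $h:=\im\big(z-\sqrt{z^2+\tilde y^2}\big)$, where the root behaves like $z$ at infinity. It vanishes on $\R$ and equals $\im z$ on the segment. Its outer normal derivative on the imaginary axis is $\eta/\sqrt{\tilde y^2-\eta^2}$ at $i\eta$ for $\eta<\tilde y$, and zero for $\eta>\tilde y$. Thus, on each quadrant,
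\[
\int\nabla\widetilde w\cdot\nabla h\ge\int|\nabla h|^2=\int_0^{\tilde y}\frac{\eta^2\dd\eta}{\sqrt{\tilde y^2-\eta^2}}=\frac\pi4\tilde y^2 ,
\]
so that $\int|\nabla\widetilde w|^2\ge\pi\tilde y^2/4$. By \eqref{release} and conformal invariance,
\[
\E(t,K)-\E(t,K')\ge\tilde y^2\ge y^2-Cy^4 .
\]
Together with \eqref{y2}, this proves (3). \qed

\end{document}
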